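\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}

\begin{document}

\title{A short construction of constant mean curvature $k$-noids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Plehnert found two families of complete genus zero surfaces with constant mean curvature $H$ in $\Sigma(\kappa)\times\R$, where $\kappa+4H^2\leq0$. One has $k$ ends and one parameter, the other has $2k$ ends and two parameters. We give a short existence proof, which is the same for both families and for all $\kappa$ and $H$. The minimal sister surface is a graph over an unbounded domain with a corner that need not be convex. We obtain it from Perron's method and two elementary barriers. A calibration shows that it is smooth along the vertical line over the corner.
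\end{abstract}

\maketitle

\section{Introduction}

Minimal $k$-noids in $\mathbb{H}^2\times\R$ are due to Morabito and Rodr\'iguez \cite{MR} and to Pyo \cite{Pyo}. Following an outline by Gro\ss{}e-Brauckmann and Kusner, Plehnert \cite{Ple} obtained $k$-noids with constant mean curvature (cmc) $H$ in $\Sigma(\kappa)\times\R$ for $\kappa+4H^2\leq0$, as well as a less symmetric family with $2k$ ends. Her first family needs three different barriers, depending on the geometry, among them a horizontal helicoid in $\Nil_3$ from \cite{DH}. For the second family she assembles a mean convex domain from pieces of the first one, solves Plateau problems in it, and then proves that the solutions are graphs. Castro-Infantes, Manzano and Rodr\'iguez \cite{CMR} recovered and extended the first family by Jenkins--Serrin theory, again with a separate treatment of $\Nil_3$ by horizontal helicoids. Del Prete, Manzano and Nelli \cite{DMN} solved the Jenkins--Serrin problem over bounded domains with reentrant corners.

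Here both families come from one boundary value problem. We need no auxiliary mean convex domain, no Scherk surface or horizontal helicoid, no Jenkins--Serrin theorem and no distinction of geometries. Two observations replace them. First, a vertical helicoid and a supersolution whose level curves are ellipses together give an inequality $m\leq m/2+C$ for the height $m$ of the approximating graphs. Second, around the corner the vertical translates of the limit graph are completed to a foliation by vertical half-planes. So the graph minimizes area in a full neighbourhood of its vertical boundary line, and general boundary regularity \cite{HS,Ste} applies. That theorem takes the place of the results on embedded least area discs and boundary branch points quoted in \cite{Ple}.

The boundary contours and the passage to the sister surface are Plehnert's. Steep barriers along convex curves and flux arguments go back to Finn \cite{Fin} and Jenkins and Serrin \cite{JS}. Perron's method is used on non-convex domains in \cite{ST1,DMN}, and earlier reflection results for vertical lines can be found in \cite{Maz,ST2}.

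Section~\ref{S:sister} recalls the sister correspondence, and Section~\ref{S:ref} provides the two barriers. In Section~\ref{S:noids} we solve the boundary value problem and arrive at both families in Theorem~\ref{T:main}.

\section{Sister surfaces}\label{S:sister}

Let $\Sigma(\kappa)$ be the simply connected surface of constant curvature $\kappa$. As in \cite{Ple} we assume throughout that
\[
H\geq0\quad\text{and}\quad\kappa+4H^2\leq0;
\]
for $\kappa=-1$ this means $H\in[0,1/2]$. The homogeneous manifold $E=E(\kappa+4H^2,H)$ is a Riemannian fibration $\pi\colon E\to B$ over $B=\Sigma(\kappa+4H^2)$ with bundle curvature $H$ and vertical unit Killing field $\xi$. The base $B$ is a Euclidean or hyperbolic plane. Half-turns about horizontal and vertical geodesics are isometries of $E$.

\begin{theorem}[{\cite[Theorem 5.2]{Dan}, \cite[Section 2]{MT}}]\label{T:sister}
A simply connected minimal surface $M\subset E$ has an isometric immersion $\tilde f\colon M\to\Sigma(\kappa)\times\R$ with cmc $H$, whose unit normal has the same vertical component as that of $M$. It maps a horizontal (vertical) geodesic $c$ of $E$ contained in $M$ into a vertical (horizontal) plane, which it meets orthogonally. If the half-turn $s$ about $c$ preserves $M$, then $\tilde f\circ s=\sigma\circ\tilde f$, where $\sigma$ is the reflection in that plane.
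\end{theorem}

For $\kappa=H=0$ this is the classical conjugation of minimal surfaces. We call $\tilde f$ the sister of $M$.

\section{Reference surfaces}\label{S:ref}

\subsection{Minimal graphs}

Fix $o\in B$ and write the metric of $B$ in polar coordinates about $o$ as $dr^2+\sn(r)^2d\theta^2$. For either sign of $\tau=\pm H$, a model of $E$ is $B\times\R$, suitably oriented, with the metric
\[
dr^2+\sn(r)^2d\theta^2+(dz-\omega)^2,\qquad \omega=2\tau\Big(\int_0^r\sn\Big)\,d\theta .
\]
Nothing below depends on the sign of $\tau$. Let $Z$ be the smooth vector field on $B$ dual to $\omega$. For a function $u$ on an open subset of $B$ we put
\[
W_u=\sqrt{1+|\nabla u-Z|^2},\qquad X_u=\frac{\nabla u-Z}{W_u}.
\]
The graph $z=u$ has area element $W_u$ and unit normal $\xi/W_u-X_u$, where vector fields on $B$ are identified with their horizontal lifts. It is minimal if and only if $\dv X_u=0$. We then call $u$ a \emph{solution}; if $\dv X_u\leq0$ we call it a \emph{supersolution}.

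If $g$ is the reflection of $B$ in a line through $o$, then $(x,z)\mapsto(gx,-z)$ is the half-turn about the horizontal lift of this line to $\{z=0\}$. Hence $-u\circ g$ is a solution whenever $u$ is.

We quote two standard facts.
\begin{enumerate}
\item[(D)] On a bounded convex domain with piecewise smooth boundary, every continuous boundary function extends continuously to a solution.
\item[(C)] A locally uniformly bounded sequence of solutions has a subsequence which converges in $C^2_{\mathrm{loc}}$ to a solution.
\end{enumerate}
For (D) see \cite{You,NST}, or the convex case in \cite[Section 4]{DMN}, which covers all our spaces. Fact (C) follows from the interior gradient estimate of \cite{RST}. We also need the usual comparison principle with exceptional points.

\begin{lemma}\label{L:comp}
Let $U\subset B$ be open and bounded, and let $v,w\in C^2(U)$ satisfy $\dv X_v\geq0\geq\dv X_w$. If $\limsup(v-w)\leq0$ at all but finitely many points of $\partial U$, then $v\leq w$.
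\end{lemma}

\begin{proof}
Take cut-off functions $0\leq\eta_j\leq1$ vanishing near the exceptional points, with $\eta_j\to1$ and $\int|\nabla\eta_j|\to0$. For $\eps>0$ let $\chi=\min\{1,(v-w-\eps)^+\}$. Then $\eta_j\chi$ has compact support in $U$, so
\[
\int_U\eta_j\la X_v-X_w,\nabla\chi\ra\leq2\int_U|\nabla\eta_j|\to0 .
\]
Since $y\mapsto y/\sqrt{1+|y|^2}$ is strictly monotone, $\la X_v-X_w,\nabla\chi\ra>0$ wherever $\nabla\chi\neq0$. Thus $\chi$ is locally constant, and the boundary condition gives $\chi=0$.
\end{proof}

\subsection{Helicoids and ellipses}

Every field of the form $f(r)\nabla\theta$ is divergence free. As $Z$ has this form, so has $X_u$ for $u=c\theta+c'$. These functions are therefore solutions; their graphs are the vertical helicoids and, for $c=0$, the horizontal umbrellas.

For the second barrier let $p\neq a$ be points of $B$, denote distances by $|xy|$, and put
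\begin{equation}\label{E:rho}
\rho(x)=|xp|+|xa|-|pa|.
\end{equation}
This function is proper and non-negative, and it vanishes exactly on the segment $pa$.

\begin{lemma}\label{L:ellipse}
Given $\eps,R>0$, there is $A>0$ such that $w=A/(\rho-\eps)$ is a supersolution on $\{\rho>\eps,\ r<R\}$.
\end{lemma}

\begin{proof}
Off the segment, $\nabla\rho=e_p+e_a$ is the sum of the unit gradients of two distance functions, and $e_a\neq-e_p$. Hence $\la\nabla\rho,e_p\ra>0$. So $\nabla\rho\neq0$, and a unit vector $t\perp\nabla\rho$ is not parallel to $e_p$. Distance functions on $B$ are convex, and their Hessians are positive in non-radial directions. Consequently
\[
\dv\frac{\nabla\rho}{|\nabla\rho|}=\frac{\nabla^2\rho(t,t)}{|\nabla\rho|}>0 .
\]
With $s=(\rho-\eps)^2/A$ we have
\[
X_w=-\frac{\nabla\rho+sZ}{\sqrt{s^2+|\nabla\rho+sZ|^2}} .
\]
As $A\to\infty$, the right-hand side converges to $-\nabla\rho/|\nabla\rho|$ in $C^1$ on the compact set $\{\rho\geq\eps,\ r\leq R\}$. Thus $\dv X_w<0$ for large $A$.
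\end{proof}

\section{Constant mean curvature $k$-noids and $2k$-noids}\label{S:noids}

\subsection{Boundary values}

Let $d>0$ and $0<\alpha<\phi\leq\pi$. Consider the closed rays $\gamma_-=\{\theta=0\}$ and $\gamma_+=\{\theta=\phi\}$ from $o$, and the point $p$ with polar coordinates $(d,\alpha)$. Let $\ell_\pm$ be the closed ray from $p$ asymptotic to $\gamma_\pm$; if $B$ is flat, this means parallel. The four rays bound a domain $\Delta$.

The segment $op$ cuts $\Delta$ into two convex pieces $T_\pm$, bounded by $op$, $\gamma_\pm$ and $\ell_\pm$. They are half-strips or triangles with one ideal vertex. Hence $\Delta$ is star-shaped about $o$, its interior angle $\Theta$ at $p$ is less than $2\pi$, and it is locally convex at every other boundary point. Note that $\theta\to0$ as $r\to\infty$ in $T_-$. We look for a solution $u$ on $\Delta$ with
\begin{equation}\label{E:bvp}
u\to0\ \text{ on }\gamma_+\cup\gamma_-,\qquad u\to\pm\infty\ \text{ on }\ell_\pm\setminus\{p\}.
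\end{equation}

\subsection{Perron solutions}

\begin{proposition}\label{P:exist}
Problem \eqref{E:bvp} has a solution. For $\alpha=\phi/2$ it has a solution which is odd under the reflection in $op$.
\end{proposition}

\begin{proof}
\emph{Step 1: bounded problems.}
For $n>d$ let $\Delta_n=\Delta\cap\{r<n\}$. Define a continuous function $f_n$ on $\partial\Delta_n\setminus\{p\}$ to be $0$ on $\gamma_\pm$, to be $\pm n$ on $\ell_\pm$, and to be affine in $\theta$ on the two circular arcs.

Let $x\neq p$ be a boundary point and $D$ a small disc about $x$, so that $V=D\cap\Delta_n$ is convex. For any constants $c$ and $C$, fact (D) gives a solution $b_{c,C}$ on $V$ whose boundary values lie between $c$ and $C$, equal $c$ at $x$, and equal $C$ on $\partial D\cap\overline V$. These are local upper and lower barriers at $x$.

Now let $u_n$ be the supremum of all continuous $v\colon\Delta_n\to[-n,n]$ that satisfy $\limsup v\leq f_n$ on $\partial\Delta_n\setminus\{p\}$ and lie, on each disc $D\Subset\Delta_n$, below the solution with the boundary values of $v$. The constant $-n$ is such a function. Perron's argument \cite[Section 2.8]{GT} uses only (D) for discs, (C), and the strong maximum principle for the difference of two solutions. It shows that $u_n$ is a solution, and that $u_n$ takes the values $f_n$ wherever there are local barriers, that is, on $\partial\Delta_n\setminus\{p\}$. If $\alpha=\phi/2$, then $f_n$ is odd, and so is $u_n$ by Lemma~\ref{L:comp}.

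\emph{Step 2: the $u_n$ are uniformly bounded above near each $q\in\overline\Delta\setminus\ell_+$.}
For $a\in\gamma_+\setminus\{o\}$ the segment $pa$ cuts $\Delta$ in two. Let $\Delta'$ be the part containing $T_-$. We take $a$ so far out that $q\in\overline{\Delta'}\setminus pa$, and define $\rho$ by \eqref{E:rho}. Then we choose, in this order and independently of $n$,
\begin{itemize}
\item $\eps>0$ such that $\rho>2\eps$ at $q$ and on $\gamma_-$;
\item $\delta>0$ such that $\theta\geq2\delta$ on the compact set $\overline\Delta\cap\{\rho\leq2\eps\}$;
\item $R>\max\{d,|oa|\}$ such that $\theta\leq\delta$ on $\Delta'\cap\{r\geq R\}$;
\item $w=A/(\rho-\eps)$ as in Lemma~\ref{L:ellipse}.
\end{itemize}
For $n>R$ and $t>0$ put $U_t=\Delta'\cap\Delta_n\cap\{\rho>t\}$. At each boundary point of $U_t$ we have $\rho=t$ or $u_n=f_n\leq0$. Let
\[
m=\max\Big\{0,\ \sup_{U_{2\eps}}u_n\Big\}\leq n .
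\]
Comparison with a helicoid gives $u_n\leq m\theta/(2\delta)$ on $U_{2\eps}$. In particular
\[
u_n\leq m/2\quad\text{on }\Delta'\cap\{R\leq r<n\},
\]
since this set lies in $U_{2\eps}$. As $w>0$ and $w\to\infty$ at $\{\rho=\eps\}$, a second comparison gives
\[
u_n\leq m/2+w\quad\text{on }U_\eps\cap\{r<R\}.
\]
On $U_{2\eps}$ we have $w<A/\eps$. Hence $m\leq m/2+A/\eps$, that is, $m\leq2A/\eps$. This proves the claim.

Apply the claim to $-u_n\circ g$, where $g$ is the reflection exchanging $\gamma_+$ and $\gamma_-$; this replaces $\alpha$ by $\phi-\alpha$. It follows that the $u_n$ are uniformly bounded below near each point of $\overline\Delta\setminus\ell_-$.

\emph{Step 3: the limit.}
By Step 2 and (C), a subsequence converges to a solution $u$ on $\Delta$, which is odd if $\alpha=\phi/2$. Let $x\in\partial\Delta\setminus\{p\}$, and take $V$ as in Step 1, small and independent of large $n$. If $x\in\gamma_\pm$, then $|u_n|\leq C$ on $V$ for some $C$, so $b_{0,-C}\leq u_n\leq b_{0,C}$. Hence $u\to0$ at $x$. If $x\in\ell_+$, then $u_n\geq-C$ on $V$ for some $C>0$, so $u_n\geq b_{c,-C}$ whenever $n\geq c>0$. Hence $\liminf u\geq c$ at $x$ for every $c$. The ray $\ell_-$ is treated in the same way.
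\end{proof}

\subsection{The vertical boundary line}

We use the boundary regularity theorem of Hardt and Simon \cite{HS} in its Riemannian form.

\begin{theorem}[\cite{Ste}]\label{T:HS}
Let $T$ be an area minimizing locally rectifiable $2$-current in a smooth Riemannian $3$-manifold, and let $\partial T$ be a smooth oriented curve $L$ with multiplicity one. Then near each point of $L$ the support of $T$ is an embedded $C^1$ surface with (possibly empty) boundary.
\end{theorem}

A graph always minimizes area inside the cylinder over its domain. At a reentrant corner this is not enough, since competitors may leave the cylinder. The infinite boundary values let us deal with them.

\begin{proposition}\label{P:line}
Let $u$ solve \eqref{E:bvp} and let $L=\pi^{-1}(p)$. Near $L$, the union of $L$ and the graph of $u$ is a smooth surface with boundary $L$. The half-turn about $L$ extends it analytically and without branch points.
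\end{proposition}

\begin{proof}
Let $\psi$ be the polar angle at $p$, measured from $\ell_+$. Take a small disc $D$ about $p$, so that $S=D\cap\Delta$ is the sector $0<\psi<\Theta$, and let $M$ be the graph over $S$. With $C=1+2\sup_D|Z|$ we have on $S$
\begin{equation}\label{E:coercive}
\la X_u,\nabla u\ra=W_u-\frac1{W_u}+\la X_u,Z\ra\geq\max\{W_u,|\nabla u|\}-C .
\end{equation}

\emph{Step 1: $M$ is a current with boundary $L$.}
Let $u_h$ be $u$ truncated at $\pm h$, and exhaust $S$ by domains $S'\Subset S$ of bounded perimeter. By \eqref{E:coercive} and the divergence theorem,
\[
\int_{S'\cap\{|u|<h\}}(W_u-C)\leq\int_{S'}\la X_u,\nabla u_h\ra\leq h\operatorname{length}(\partial S').
\]
So $M$ has locally finite area and, with the upward orientation, defines a current $T$ in $\pi^{-1}(D)$. By \eqref{E:bvp} the region $\{(x,z):x\in S,\ z<u(x)\}$ is bounded in $\pi^{-1}(D)$ by $M$ and the half-plane $\pi^{-1}(\ell_+)$. A boundary has no boundary, so $\partial T$ is $L$ with multiplicity one. The support of $T$ is $M\cup L$.

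\emph{Step 2: extension of $X_u$.}
The unit field $e=\nabla\psi/|\nabla\psi|$ is divergence free on $D\setminus\{p\}$. We claim that
\[
Y=\begin{cases}X_u&\text{on }S,\\ -e&\text{on }D\setminus S\end{cases}
\]
is weakly divergence free on $D$. Since $Y$ is bounded, the point $p$ is removable, and only the two rays have to be examined. Let $\eta\geq0$ be a test function supported near a point of $\ell_+\setminus\{p\}$, and put $F=X_u+e$. We must show that
\[
I=\int_D\la Y,\nabla\eta\ra=\int_S\la F,\nabla\eta\ra
\]
vanishes. Let $\chi_j\colon S\to[0,1]$ be locally Lipschitz, vanish near $\ell_+\cap\operatorname{supp}\eta$, and converge pointwise to $1$. As $\dv F=0$ on $S$,
\[
I=\lim_{j\to\infty}\int_S\chi_j\la F,\nabla\eta\ra=-\lim_{j\to\infty}\int_S\eta\la F,\nabla\chi_j\ra .
\]
The choice $\chi_j=\min\{1,(j\psi-1)^+\}$ gives $I\leq0$, because $\la F,e\ra\geq0$. The choice $\chi_j=\min\{1,(j-u)^+\}$ is admissible since $u\to+\infty$ on $\ell_+\setminus\{p\}$. By \eqref{E:coercive} we have $\la F,\nabla u\ra\geq-C$, so this choice gives
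\[
I\geq-C\lim_{j\to\infty}\int_{\{j-1<u<j\}}\eta=0 .
\]
Along $\ell_-$ the same argument applies with $-u$, $\Theta-\psi$ and $-F$ in place of $u$, $\psi$ and $F$.

\emph{Step 3: $T$ is area minimizing.}
The field $N=\sqrt{1-|Y|^2}\,\xi-Y$ on $\pi^{-1}(D)$ has unit length and is invariant under vertical translations. By Step 2 it is weakly divergence free. It is smooth over $S$ and is the unit normal along $M$. Thus the $2$-form $\beta=\iota_N\mathrm{vol}$ is weakly closed and calibrates $M$.

In detail, mollifying $\beta$ in coordinates gives smooth closed forms $\beta_j$, which converge to $\beta$ pointwise on $M$ and have comass at most $1+o(1)$ on compact sets. Let $T'$ be a compactly supported piece of $T$, and let $Q$ be a compactly supported $2$-cycle in $\pi^{-1}(D)$. This cylinder is contractible, so $Q(\beta_j)=0$ for large $j$. Hence the masses satisfy
\[
\mathbf M(T')=\lim T'(\beta_j)=\lim\,(T'+Q)(\beta_j)\leq\mathbf M(T'+Q).
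\]

\emph{Step 4: reflection.}
By Theorem~\ref{T:HS}, $M\cup L$ is an embedded $C^1$ surface, possibly with boundary. If a point of $L$ were interior, then $T$ would have multiplicity one on both sides of $L$, and $\partial T$ would have multiplicity $0$ or $2$ there. So the boundary is $L$. The half-turn about $L$ reverses the conormal and therefore extends $M\cup L$ locally to a $C^1$ surface which is minimal off $L$. Written as a graph over its tangent plane, this surface is a $C^1$ weak solution of the minimal surface equation. Hence it is analytic.
\end{proof}

\subsection{The complete surfaces}

Parts (a) and (b) of the following theorem are Theorems 3.2 and 4.6 in the arXiv version of \cite{Ple}.

\begin{theorem}\label{T:main}
Let $H\geq0$, $\kappa+4H^2\leq0$ and $k\geq2$. In $\Sigma(\kappa)\times\R$ there are complete immersed surfaces of genus zero with cmc $H$,
\begin{enumerate}
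\item[(a)] a family $\{\widetilde M^{\,k}_d: d>0\}$ with $k$ ends, and
\item[(b)] a family $\{\widetilde M_{d,\alpha}: d>0,\ 0<\alpha\leq\pi/(2k)\}$ with $2k$ ends,
\end{enumerate}
with the following properties:
\begin{itemize}
\item each surface has $k$ vertical mirror planes through a common fiber, and consecutive ones meet at the angle $\pi/k$;
\item each surface has a horizontal mirror plane;
\item for $\alpha=\pi/(2k)$ the surface $\widetilde M_{d,\alpha}$ is the symmetric $2k$-noid $\widetilde M^{\,2k}_d$.
\end{itemize}
\end{theorem}

\begin{proof}
In case (a) take $\phi=2\pi/k$ and $\alpha=\pi/k$, and let $G$ be generated by the reflections in $\gamma_-$ and $op$. In case (b) take $\phi=\pi/k$, and let $G$ be generated by the reflections in $\gamma_-$ and $\gamma_+$. In both cases $G$ is dihedral with $k$ mirror lines. Let $u$ be a solution from Proposition~\ref{P:exist}, chosen odd if $\alpha=\phi/2$.

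The $G$-images of $\Delta\cup\gamma_+\cup\gamma_-$ fill a star-shaped domain $\hat\Delta$ with $n=2\pi/\phi$ corners $g(p)$. The rule $u\circ g=\det(g)\,u$ extends $u$ continuously to $\hat\Delta$. The extension is a solution. Indeed, take a small disc about a point $x\in\hat\Delta$ on a mirror line, possibly $x=o$, and solve the Dirichlet problem there with the boundary values of $u$. By uniqueness the solution is odd under the reflections in $G$ that fix $x$, so it vanishes on their mirror lines. By Lemma~\ref{L:comp} it equals $u$ on each of the sectors between them.

Let $\hat M$ be the graph over $\hat\Delta$ together with the $n$ fibers over the corners. By Proposition~\ref{P:line} it is a smooth minimal surface with boundary, which extends across these fibers. It is closed in $E$, since $|u|\to\infty$ at all other boundary points of $\hat\Delta$. Hence it is complete. Being simply connected with $n$ boundary lines, it is homeomorphic to a closed disc with $n$ boundary points removed.

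We apply Theorem~\ref{T:sister} to a slight extension of $\hat M$. The reflections in $G$ act on $\hat M$ as half-turns about $k$ horizontal geodesics through $(o,0)$, so the sister has $k$ vertical mirror planes. The tangent plane at $(o,0)$ is horizontal, hence so is that of the sister. As the correspondence is isometric, the mirror planes share a fiber and consecutive ones meet at the angle $\pi/k$.

Each boundary line of $\hat M$ is mapped into a horizontal plane, which the sister meets orthogonally. The group $G$ permutes these lines transitively, and reflections in vertical planes preserve heights. So all $n$ planes coincide. Reflection in this plane extends the sister to a $C^1$, hence analytic, cmc immersion of the double of $\hat M$. The double is complete and is a sphere with $n$ punctures, where $n=k$ in case (a) and $n=2k$ in case (b).

Finally, case (b) with $\alpha=\pi/(2k)$ and case (a) with $2k$ in place of $k$ use the same function $u$ and the same surface $\hat M$.
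\end{proof}

\begin{remark}
The fundamental pieces span the contours of \cite{Ple}. In case (b) the graph over $\Delta$ is bounded by two horizontal rays at the angle $\pi/k$ and a vertical line whose position is given by $d$ and $\alpha$. In case (a) the graph over $T_+$ is bounded by a horizontal ray, a horizontal segment of length $d$ and a vertical ray. Both signs of $\tau$ are allowed, so the orientation chosen in \cite{Ple} is included. In case (a) the two signs give the boundary value problems behind the $(H,k)$-noids and $(H,k)$-nodoids of \cite{CMR}.
\end{remark}

\end{document}
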